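\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\cH}{{}^{c}\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
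\newcommand{\DD}{\mathbb D}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Effective d\'evissage of $F$-complexes of arithmetic $\D$-modules\\ into overconvergent $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caro proved that overholonomic $F$-complexes admit a d\'evissage into overconvergent $F$-isocrystals. We bound this d\'evissage. If the characteristic cycle of an overholonomic $F$-complex on $\PP^n$ has degree $c$, then all the divisors can be chosen of degree $O(c)$, the strata of dimension $j$ have total degree $O(c^{n-j})$, and the isocrystals have rank $O(c)$. The constants depend only on $n$, and the three orders of growth are optimal. The main step shows that the pull-back to a curve of degree $\delta$ has $O(c\delta)$ singular points, whatever the genus and the position of the curve. We deduce an effective stratified form of the estimates of Weil II.
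\end{abstract}

\noindent\textbf{Keywords:} arithmetic $\D$-module, overconvergent isocrystal, Frobenius, characteristic cycle, stratification, Hilbert function.

\tableofcontents

\section*{Introduction}

A holonomic $\D$-module on a smooth complex variety restricts to vector bundles with connection on the strata of some stratification. Its characteristic variety tells where the open stratum ends, but it does not locate the deeper strata. For instance, the system $\partial_t-\partial_y^2$, $2t\partial_t+y\partial_y-\alpha$ has no characteristic directions other than the conormals of the line $t=0$, and yet its restriction to this line is singular at $y=0$. It is therefore not clear how well the size of the characteristic cycle controls the whole stratification. We answer this question for arithmetic $\D$-modules.

Let $\V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$ with perfect residue field $k$. Let $\E$ be an overholonomic $F$-complex on a proper smooth formal $\V$-scheme. Caro's d\'evissage theorem \cite[3.1.5]{Ca06a} provides divisors $T_1,\dots,T_r$ which cut the support of $\E$ into smooth strata and for which the cohomology of each complex
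\[
\mathbb R\underline\Gamma^\dag_{T_1\cap\dots\cap T_{i-1}}({}^\dag T_i)(\E)
\]
comes from overconvergent $F$-isocrystals on the corresponding stratum. Caro later extended the theorem to overcoherent complexes \cite{Ca07,Ca11a} and, in the projective case, to holonomic $F$-complexes \cite{Ca11b}. Caro and Tsuzuki proved the converse \cite{CT}. These d\'evissages are obtained by induction on the support, and no bound on the divisors is given.

To state bounds we work on $\PP^n$. The \emph{degree} of a holonomic $F$-module is its generic rank plus the degree of its projectivised characteristic cycle, for the Segre embedding of $\PP(T^*\PP^n)\subset\PP^n\times\check\PP^n$. The degree $c(\E)$ of a complex is the sum of the degrees of its cohomology modules. Our result is the following (see \ref{main} for a version on subvarieties).

\begin{main}
For each $n\ge1$ there is a constant $C_n$, independent of $p$ and $\V$, with the following property. Every non-zero overholonomic $F$-complex $\E$ on $\widehat\PP^n_\V$ has a d\'evissage into overconvergent $F$-isocrystals along hypersurfaces $T_1,\dots,T_r$ of $\PP^n_k$ with empty intersection, such that the strata $Y_i=(T_1\cap\dots\cap T_{i-1})\setminus T_i$ are smooth and affine, and
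\begin{enumerate}
\item every $T_i$ has degree at most $C_n\,c(\E)$;
\item the $j$-dimensional components of all the $Y_i$ have total degree at most $C_n\,c(\E)^{n-j}$;
\item on each component, the isocrystals have total rank at most $C_n\,c(\E)$.
\end{enumerate}
Each of the three bounds is optimal up to the value of $C_n$.
\end{main}

The closest quantitative results are $\ell$-adic. Sawin, Forey, Fres\'an and Kowalski \cite[\S6]{SFFK} bound the stalks of a complex, and the degree of the complement of its \emph{open} stratum, linearly in a complexity comparable to $c$. Assertion 3 is the analogue of their bound on stalks. They reach the deeper strata by iteration. Each restriction multiplies their bound by the complexity of the previous stratum, so the linearity is lost after the first step. Uniform stratifications of exponential sums are studied in \cite{BKW}, and bounds on wild ramification in \cite{HT}. We know of no earlier result like 1 or 2, for $p$-adic or for $\ell$-adic coefficients.

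We avoid the iteration by proving a B\'ezout inequality for singular points (\ref{curves}): \emph{for every morphism $f\colon C\to\PP^n$ from a smooth projective curve, $f^+\E$ has at most $O(c(\E)\deg f)$ singular points.} The curve may lie anywhere inside the singular locus of $\E$, and its genus does not appear. A bound through Betti numbers would contain an extra term $c(\E)\,g(C)$, which is too large for our purpose. We remove this term by composing $f$ with a high power of Frobenius, which multiplies the local contributions and the degree but leaves the genus unchanged.

The paper has three parts. The first gathers what we need on restriction to curves: semicontinuity, a formula for Euler characteristics in terms of the characteristic cycle, and a bound for the irregularity along an arc. In the second, we use conics to attach to a holonomic module a function $\nu$ on $\PP^n$. We bound its jumps along a curve and deduce the B\'ezout inequality by induction on $n$. In the third, estimates for Hilbert functions turn this inequality into equations of small degree, and we prove the theorem. We make no attempt to optimise $C_n$, and we do not bound the irregularity of the isocrystals obtained.

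\bigskip\noindent\textbf{Notations.}
We write $K$ for the fraction field of $\V$ and $\pi$ for a uniformiser. We fix a power $F$ of Frobenius, say the $s$-th, and a lifting of it to $\V$. Varieties are reduced and quasi-projective over $k$. For a variety $X$, we write $D(X)$ for the category $D^{\rm b}_{\rm hol}(X/K)$ of \cite[1.1]{Ab}. Its usual t-structure has cohomology functors $\HH^i$, and the objects of its heart are called \emph{modules}. All the complexes we construct carry a Frobenius structure. Morphisms need not respect it, and Tate twists are omitted. On $\PP^n$, holonomic and overholonomic $F$-complexes are the same \cite{Ca11b}.

We put $\FF_x=i_x^+\FF$ for a closed point $x$, and $\deg f=\deg f^*\OO(1)$. ``General'' means in a dense open subset, and ``very general'' means outside a countable union of proper closed subsets. The notation $O(\cdot)$ involves a constant depending only on $n$. \emph{In Parts 1 and 2, $k$ is algebraically closed and uncountable.} This hypothesis is removed in Part 3.

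\section{Degree of an $F$-complex and restriction to curves}

\subsection{Smooth complexes and specialisation}

\begin{vide}\label{facts}
We use the following results.

(a) The categories $D(X)$ have the six operations, with base change for $f_!$ and localisation triangles. Modules have finite length. If $f$ is smooth of relative dimension $d$, then $f^+[d]\cong f^![-d]$ is exact. If $f$ is affine, $f_!$ is left exact. If $f$ is an immersion, $f^+$ is right exact and $f_+$ is left exact. See \cite[\S1]{AC} and \cite[1.1--1.5]{Ab}.

(b) There is a \emph{constructible} t-structure, with cohomology functors $\cH^i$, for which every $f^+$ is exact; a complex vanishes if all its fibres do \cite[1.3]{Ab}. We call the objects of its heart \emph{sheaves}. If $X$ is smooth, $\mathrm{sp}_+[-\dim X]$ identifies overconvergent isocrystals with certain sheaves, compatibly with pull-backs and finite \'etale direct images. For such a sheaf $\LL$ and a smooth closed subvariety $i$ of codimension $e$, we have $i^!\LL\cong i^+\LL[-2e]$.

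A complex is \emph{smooth} if all its $\cH^i$ are isocrystals. This condition is Zariski local and stable under cones and duality. By the d\'evissage theorem, every complex is smooth on a dense open subset, and the functions $x\mapsto\dim H^i(\FF_x)$ are constructible. The points outside the largest such open subset are the \emph{singular points} of $\FF$.

(c) Let $j\colon\Gamma\setminus\{x\}\to\Gamma$ be the complement of a point in a smooth curve, and $\LL$ an isocrystal on it. Then $(\cH^0j_+\LL)_x$ is the space of horizontal sections of $\LL$ over the Robba ring at $x$ \cite[\S3.1]{AM}. If its dimension is the rank of $\LL$, then $\LL$ extends to $\Gamma$ \cite[5.2.1]{Ke07}.

(d) Let $\Gamma$ be a smooth connected curve of genus $g$, with set of points at infinity $\partial\Gamma$. Suppose that $\FF\in D(\Gamma)$ is generically an isocrystal $\LL$ of rank $r$. The index formula \cite{CM}, \cite[\S4.1]{AM} reads
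\begin{equation}\label{gos}
-\chi_c(\Gamma,\FF)=r(2g-2+|\partial\Gamma|)+\sum_{x\in\partial\Gamma}\Irr_x\LL+\sum_{x\in\Gamma}\bigl(r-\chi(\FF_x)+\Irr_x\LL\bigr).
\end{equation}
A tame covering of ramification index $l$ multiplies the irregularity by $l$.

(e) (Shiho \cite{Sh}; see \cite[Theorem 5.16]{Ke22}.) An overconvergent $F$-isocrystal on a dense open subset $U$ of a smooth variety $X$ extends to $X$ if, for every smooth curve $\Gamma\subset X$, its restriction to $\Gamma\cap U$ extends to $\Gamma$.
\end{vide}

A sheaf on a smooth curve is \emph{torsion free} if it has no non-zero subsheaf with finite support.

\begin{lemm}\label{tf}
Let $\G$ be a torsion free sheaf of generic rank $r$ on a smooth connected curve. Then $\dim\G_x\le r$, with equality if and only if $\G$ is smooth at $x$.
\end{lemm}

\begin{proof}
Near $x$, the sheaf $\G$ embeds in $\cH^0j_+j^+\G$. Apply \ref{facts}(c).
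\end{proof}

\begin{defi}
A complex $\FF$ on a smooth equidimensional variety $X$ has \emph{full depth} if $\HH^i(\FF[\dim X])=0$ for $i<0$.
\end{defi}

\begin{lemm}\label{depth}
\begin{enumerate}
\item[(i)] Full depth is preserved by pull-back under any morphism of smooth varieties.
\item[(ii)] If $\FF$ has full depth, then $\cH^i\FF=0$ for $i<0$. If moreover $X$ is a curve, $\cH^0\FF$ is torsion free.
\item[(iii)] Let $\pr\colon Y\to T$ be an affine morphism of smooth connected varieties with $\dim Y=\dim T+1$, and let $\FF$ have full depth on $Y$. For every $t\in T$, we have $H^i_c(Y_t,\FF)=0$ for $i\le0$, and $h^1_c(Y_t,\FF)$ is at most its value at a general point of $T$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) This is clear for a smooth morphism. By the graph factorisation, it remains to treat the inclusion $i$ of a smooth divisor. Its complement $j$ is an affine morphism, and we use the triangle $i_+i^+\FF[-1]\to j_!j^+\FF\to\FF$.

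(ii) The first assertion is (i) applied to points. On a curve, let $\delta_x=i_{x+}K$, which is both a module and a sheaf. Then $\mathrm{Hom}(\delta_x,\cH^0\FF)=\mathrm{Hom}(\delta_x,\FF)=0$, because $\HH^i\FF=0$ for $i\le0$.

(iii) The complex $\pr_!\FF[1]$ has full depth. Pull it back to a smooth curve joining $t$ to a general point, and apply (i), (ii) and \ref{tf}.
\end{proof}

The next lemma is a form of the theorem of Deligne and Laumon \cite{La81}.

\begin{lemm}\label{DL}
Let $T$ be a smooth connected curve. Let $\pr\colon Y\to T$ be smooth and affine, with connected fibres of dimension $1$ and a section $\tau$. Let $\LL$ be an isocrystal on $Y$. If $\chi_c(Y_t,\LL)$ is independent of $t$, then $\pr_!\LL$ is smooth.
\end{lemm}

\begin{proof}
The sheaves $R^i=\cH^i\pr_!\LL$ vanish for $i\ne1,2$, and $R^1$ is torsion free by \ref{depth}. The map $\pr_!\LL\to R^2[-2]$ is adjoint to a map $\LL\to\pr^+R^2$.

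This map is surjective. Otherwise there would be a point $y\in Y_t$ and a non-zero map $R^2\to\delta_t$ such that $\LL\to\pr^+\delta_t$ vanishes at $y$. The latter map amounts to a morphism of isocrystals on the connected curve $Y_t$, so it would be zero. But its adjoint $\pr_!\LL\to\delta_t[-2]$ is non-zero on $\cH^2$.

Thus $R^2=\tau^+\LL/Q$ for a subsheaf $Q$, which is torsion free. The sum $\dim R^1_t+\dim Q_t$ is constant by hypothesis. By \ref{tf}, $R^1$ and $Q$ are smooth, and hence so is $R^2$.
\end{proof}

\begin{lemm}\label{detect}
Let $\FF$ be an $F$-complex on a smooth variety $W$, and $B$ its set of singular points. There is a dense open subset $B^\circ\subset B$ with the following property. If $\gamma\colon\Gamma\to W$ is a morphism from a smooth connected curve with $\gamma(\Gamma)\not\subset B$, then every point of $\gamma^{-1}(B^\circ)$ is singular for $\gamma^+\FF$.
\end{lemm}

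\begin{proof}
We may shrink $W$ around a generic point of $B$. So we assume that $W$ and $B$ are smooth and connected, and that some $\G=\cH^i\FF$ is singular along $B$. Let $j$ be the complement of $B$, let $r$ be the rank of $\LL=j^+\G$, and put $\G'=\cH^0j_+\LL$. Shrinking again, we assume that $\G'$ and the kernel and cokernel of $\G\to\G'$ have fibres of constant dimension on $B$. We show that $B^\circ=B$ then works.

Since $j_+\LL$ has full depth, the pull-back of $\G'$ to any smooth curve is torsion free. Suppose that $\gamma^+\G$ is smooth at a point mapping to $x\in B$. The kernel of $\G\to\G'$ then has zero fibre at $x$, and $r=\dim\G_x\le\dim\G'_x\le r$. Hence $\G=\G'$, and all its fibres have dimension $r$.

By \ref{tf}, $\G'$ is smooth on every smooth curve meeting $W\setminus B$. By \ref{facts}(e), $\LL$ extends to an isocrystal on $W$. The formula for $i^!$ in \ref{facts}(b) shows that this extension is $\G'$. So $\G$ is smooth, a contradiction.
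\end{proof}

\subsection{Degree and Euler characteristics}

\begin{vide}\label{cc}
We recall Berthelot's construction \cite[\S\S5.2--5.4]{Be02}, which makes sense over any perfect $k$. Let $\M$ be a holonomic $F$-module on $\widehat\PP^n_\V$. For $m$ large, $\M$ comes from a coherent $\widehat\D^{(m)}_\Q$-module $\M^{(m)}$, and its Frobenius structure comes from an isomorphism $\widehat\D^{(m+s)}_\Q\otimes\M^{(m)}\cong F^*\M^{(m)}$. The reduction modulo $\pi$ of a lattice of $\M^{(m)}$ is the pull-back, by the $m$-th power of Frobenius, of a coherent $\D^{(0)}$-module $N$ on $\PP^n_k$.

For a good filtration, the support $\Car(\M)\subset T^*\PP^n$ of $\gr N$ has dimension at most $n$. The $n$-dimensional cycle of $\gr N$ is the effective cycle $\CC(\M)$. Replacing $m$ by $m+s$ only twists these objects by an automorphism of $k$.

Let $\overline T$ be the bundle of lines in $T^*\PP^n\oplus\OO$. Let $\zeta=c_1(\OO_{\overline T}(1))$, which is the class of the divisor at infinity $\PP(T^*\PP^n)$, and let $H$ be the hyperplane class of $\PP^n$. We put
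\[
e_i(\M)=H^{n-i}\zeta^i\cdot[\overline{\CC(\M)}],\qquad 0\le i\le n.
\]
Thus $e_0$ is the multiplicity of the zero section. On $\PP(T^*\PP^n)\subset\PP^n\times\check\PP^n$ we have $\zeta=H+\check H$. Hence $0\le e_1\le\dots\le e_n$, and $e_n$ is the Segre degree of the projectivised cycle.
\end{vide}

\begin{defi}
The \emph{degree} of $\M$ is $c(\M)=e_0(\M)+e_n(\M)$, or $e_0(\M)$ if $n=0$. For an $F$-complex $\E$ we put $c(\E)=\sum_ic(\HH^i\E)$.
\end{defi}

\begin{vide}\label{family}
Let $(Y,L)$ be $(\PP^i,\OO(1))$ or $(\PP^i\times\PP^1,\OO(1,2))$, and assume that $d=\dim Y\le n$. Let $\mathsf H\subset H^0(Y,L)^{n+1}$ be the dense open set of tuples without common zero. Its points define morphisms $h\colon Y\to\PP^n$, and the evaluation $\ev\colon\mathsf H\times Y\to\PP^n$ is smooth.

The $\ell$-adic analogue of the next formula follows from Saito's theory and underlies \cite{SFFK}. Our proof follows the method of Laumon \cite{La83} and Berthelot \cite[5.4]{Be02} for the index theorem.
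\end{vide}

\begin{prop}\label{kin}
For a holonomic $F$-module $\M$ and a general $h\in\mathsf H$,
\[
\chi(Y,h^+\M[d-n])=\sum_{i=0}^d\bigl(c_{d-i}(\Omega_Y)\cdot L^i\bigr)\,e_i(\M).
\]
\end{prop}

\begin{proof}
Let $\pr\colon\mathsf H\times Y\to\mathsf H$ be the projection, and $\ev^*$ the exact pull-back of modules. The left side is the alternating sum of the generic ranks of the cohomology modules of $\pr_+\ev^*\M$. We compute it on the formal lifting of $\mathsf H$.

\emph{Reduction to $N$.} Since $\ev$ is smooth and $\pr$ is proper, $\pr_+\ev^*$ preserves coherence at each level. It commutes with raising the level, with reduction modulo $\pi$ and with Frobenius descent \cite[\S\S3.4, 3.5, 4.3]{Be02}, \cite[\S3]{Be00}.

On a dense open subset, the cohomology modules of $\pr_+\ev^*\M$ are convergent isocrystals. These are their own models at every level \cite[\S3.1]{Be90}, and two models agree at a high level \cite[3.6.2]{Be96}. So for $m$ large they are the cohomology modules of $\pr_+\ev^*\M^{(m)}$ on that subset.

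We show below that $\pr_+\ev^*N$ has generically $\OO$-coherent cohomology. By Nakayama's lemma, so does the complex formed with the lattice, and the two have the same alternating sum of ranks. It therefore suffices to compute this sum for $N$. Note that $\ev$ and $\pr$ are defined over $\mathbb F_p$, so they are their own Frobenius twists.

\emph{Computation for $N$.} Since $L$ is very ample, the $1$-jet of $h$ at a given point of $Y$ varies freely. So the triples $(h,y,[\xi])$ with $0\ne\xi\in\Car(\M)_{h(y)}$ and $\xi\circ d_yh=0$ form a set of dimension at most
\[
(\dim\mathsf H+d-n)+(n-1)-d<\dim\mathsf H .
\]
We shrink $\mathsf H$ so that there is no such triple.

The complex $\pr_+\ev^*N$ is the direct image of the relative de Rham complex of $\ev^*N$, shifted by $d$. Filter it using a good filtration of $N$. The graded complex is the tensor product of $\ev^*\gr N$ with the Koszul complex of the section $\xi\mapsto\xi\circ dh$ of $\Omega_Y$, up to a line bundle. Its cohomology is supported on the zero section, so it is $\OO$-coherent. Hence $\pr_+\ev^*N$ has $\OO$-coherent cohomology, and the sum we want is the Euler characteristic of the graded complex over a general $h$.

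Extend $\gr N$ to a coherent sheaf $\overline N$ on $\overline T$ supported on the closure of $\Car(\M)$. On the smooth projective variety $Y\times_{\PP^n}\overline T$, of dimension $d+n$, the section extends to a section of $\Omega_Y\otimes\OO(1)$. The tensor product of its Koszul complex with $\mathbb Lh^*\overline N$ is acyclic at infinity. The Chern characters of the two factors begin with $c_d(\Omega_Y\otimes\OO(1))$ and $h^*[\overline{\CC(\M)}]$, in codimensions $d$ and $n$. By Riemann--Roch, the Euler characteristic is
\[
\sum_ic_{d-i}(\Omega_Y)\,\zeta^i\cdot h^*[\overline{\CC(\M)}].
\]
The projection formula gives the result.
\end{proof}

\begin{coro}\label{deg}
Let $\M$ be a holonomic $F$-module on $\PP^n$.
\begin{enumerate}
\item[(i)] The $e_i(\M)$ are linear combinations, with coefficients depending only on $n$, of the Euler characteristics of $\M$ on general linear subspaces.
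\item[(ii)] We have $c(\DD\M)=c(\M)$, and $c(\M')\le c(\M)$ for every subquotient $\M'$ of $\M$.
\item[(iii)] For a general line $\Lambda$, we have $\chi(\Lambda,\M[-n])=2e_0(\M)-e_1(\M)$.
\item[(iv)] The complex $\M[-n]$ is an isocrystal of rank $e_0(\M)$ outside a closed subset whose components of dimension $n-1$ have total degree at most $e_1(\M)$.
\end{enumerate}
\end{coro}

\begin{proof}
For $Y=\PP^0,\dots,\PP^n$, the formulas of \ref{kin} form a unitriangular system. This gives (i), (iii) and the generic rank.

Duality commutes with $\pr_+\ev^*$ and preserves generic ranks, so $c(\DD\M)=c(\M)$. By (i), $c$ extends to an additive function of modules. It is non-negative on the simple constituents of $\M$, because each of them has a Frobenius structure of some order. This gives (ii).

Over the open set where $\Car(\M)$ lies in the zero section, $N$ is $\OO$-coherent. So $\M$ is an overconvergent isocrystal there \cite[\S2.2]{Ca06b}. A component $Z$ of dimension $n-1$ of the complement is dominated by a component of the projectivised cycle, which contributes at least $\deg Z$ to $e_1$.
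\end{proof}

\subsection{Irregularity along an arc}

\begin{vide}\label{arcs}
Let $\LL$ be an overconvergent $F$-isocrystal of rank $r$ on a dense open subset $U\subset\A^N$. Let $\gamma\in k[[z]]^N$ be an arc whose generic point lies in $U$. By pull-back along a lifting of $\gamma$ to $\V[[z]]^N$, we get a solvable differential module over the Robba ring. We denote its irregularity by $\Irr(\gamma)$.

Let $R_1,\dots,R_r\le\sigma$ be the radii of convergence of its solutions at a generic point of absolute value $\sigma$. That is, the solutions converging on the open disc of radius $R\le\sigma$ form a space of dimension $\#\{i:R_i\ge R\}$. For $\sigma$ close to $1$ we have \cite[11.9.2, \S12.6]{Ke10}
\begin{equation}\label{radii}
\sum_i\log(\sigma/R_i)=\Irr(\gamma)\log(1/\sigma).
\end{equation}

Let $D\subset\A^N$ be an irreducible hypersurface and $x$ a smooth point of $D$. We call $\gamma$ \emph{straight of order $b$ at $x$} if $\gamma=x+z^b\eta(z)$, with $\eta(0)$ not tangent to $D$. For $b=1$, these are the arcs transverse to $D$.

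Results close to the next lemma appear in \cite{KX,Sh} and, for \'etale sheaves, in \cite{Hu}. We give a direct proof of the form we need.
\end{vide}

\begin{lemm}\label{irr}
There are an integer $I_D(\LL)$ and a countable field of definition $k_0\subset k$ of $D$ such that, for every $x\in D$ generic over $k_0$:
\begin{enumerate}
\item[(i)] $\Irr(\gamma)\le b\,I_D(\LL)$ for every arc $\gamma$ straight of order $b$ at $x$;
\item[(ii)] $\Irr(x+z\eta)=I_D(\LL)$ if the coordinates of $\eta\in k^N$ are algebraically independent over $k_0(x)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\varphi\in\V[X]$ lift an irreducible equation of $D$. After shrinking $U$, the isocrystal $\LL$ is free on $\{|X|\le1,\ |\varphi\psi|\ge\rho_0\}$, where $\rho_0<1$ and the reduction of $\psi\in\V[X]$ does not vanish on $D$. Let $N_i$ be the matrices of the connection. Together with $\varphi$ and $\psi$, they involve countably many coefficients. So they are defined over a closed subfield $K_0\ni\pi$ of $K$ with countable residue field $k_0$. Let $\V_0$ be its ring of integers.

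Fix $\rho<1$ close to $1$, with $\rho\notin|K^\times|^\Q$. Lift $\gamma$ to $\tilde\gamma=\tilde x+z^b\tilde\eta(z)$. In a complete extension of $K$, choose $z_0$ with $|z_0|=\sigma:=\rho^{1/b}$; it is a generic point. Put $P=\tilde\gamma(z_0)$. For $\rho$ close enough to $1$, we have $|\varphi|=\rho$ and $|\psi|=1$ on the open polydisc of radius $\rho$ around $P$.

\emph{Step 1: the valued field $K_0(P)$ does not depend on $x$, $b$ or $\gamma$.} The ring $R=\V_0[X]_{(\pi,\varphi)}$ is regular local with parameters $\pi,\varphi$. So any $G\in R$ has a $\varphi$-adic expansion $\sum c_iG_i\varphi^i$ with $c_i\in\V_0$ and $G_i\in R^\times$. As $x$ is generic, $|G_i(P)|=1$. By the choice of $\rho$, the non-zero numbers $|c_i|\rho^i$ are distinct. Hence
\[
|G(P)|=\max_i|c_i|\rho^i .
\]
This proves the claim. It also shows that the completion $\Omega_0$ of $K_0(P)$ has residue field $k_0(x)$.

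Let $S=\sum_\alpha S_\alpha(X-P)^\alpha$ be the fundamental matrix of solutions at $P$, with $S_0=1$. Its coefficients lie in $\Omega_0$. Define $\theta_1,\dots,\theta_r\le1$ by requiring that, for $\theta\le1$, the solutions converging on the open polydisc of radius $\theta\rho$ form a space of dimension $\#\{i:\theta_i\ge\theta\}$. These dimensions do not change under extension of complete fields. So the number
\[
I(\rho)=\sum_i\log(1/\theta_i)\big/\log(1/\rho)
\]
depends only on $\rho$.

\emph{Step 2: $\Irr(\gamma)\le b\,I(\rho)$.} We have $|\tilde\gamma(z)-\tilde x|\le\rho$ for $|z|\le\sigma$. So $\tilde\gamma$ maps the disc $|z-z_0|<\theta\sigma$ into the polydisc $|X-P|<\theta\rho$. Therefore $R_i\ge\theta_i\sigma$, and we apply \eqref{radii}.

\emph{Step 3: equality holds in case (ii).} Take $\tilde\eta$ constant. The completion $\Omega_1$ of $\Omega_0(\tilde\eta)$ carries the Gauss norm. So the operators $\partial^\alpha/\alpha!$, where $\partial_i=\partial/\partial\tilde\eta_i$, act on it with norm at most $1$.

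Let $W_\theta$ be the space of $v\in\Omega_1^r$ such that $S(P+\tau\tilde\eta)v$ converges for $|\tau|<\theta\rho$. The identity
\[
S(P+\tau\tilde\eta)\,\partial_iv=\bigl(\partial_i+\tau N_i(P+\tau\tilde\eta)\bigr)\bigl(S(P+\tau\tilde\eta)v\bigr)
\]
shows that $W_\theta$ is stable under the $\partial_i$. The vectors of its reduced echelon basis are therefore killed by the $\partial_i$.

Let $v$ be such a vector. Applying $\partial^\alpha/\alpha!$ to the coefficient of $\tau^{|\alpha|}$ in $S(P+\tau\tilde\eta)v$ gives $S_\alpha v$. Thus $Sv$ converges on the whole polydisc of radius $\theta\rho$, and $R_i=\theta_i\rho$.

Pairs $(x,\eta)$ as in (ii) exist because $k$ is uncountable. By Step 3 and \eqref{radii}, $I(\rho)$ is a constant integer for $\rho$ close to $1$. We take this integer for $I_D(\LL)$.
\end{proof}

\begin{rema}\label{inv}
By \ref{irr}, $I_D(\LL)$ is the largest irregularity along an arc transverse to $D$ at a very general point. This description makes sense for a hypersurface of $\PP^n$. It is invariant under pull-back by a smooth morphism, since such a morphism maps the transverse arcs onto the transverse arcs.
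\end{rema}

\section{Singular points along a curve}

\subsection{The function $\nu$}

\begin{vide}\label{setup}
Let $\M$ be a holonomic $F$-module on $\PP^n$, with $n\ge1$. Put
\[
\FF=\M[-n],\qquad r=e_0(\M),\qquad a=e_1(\M).
\]
The complex $\FF$ has full depth. By \ref{deg}(iv), there are a reduced hypersurface $Z$ of degree at most $a$, possibly empty, and a closed subset $B$ of codimension at least $2$, with two properties. On $U=\PP^n\setminus(Z\cup B)$, the complex $\FF$ is an isocrystal $\LL$ of rank $r$. The variety $Z\setminus B$ and the restriction of $\FF$ to it are smooth. By right exactness, the fibres of $\FF$ on $Z\setminus B$ lie in degrees $0$ and $1$.

For each component $Z_j$ of $Z$, choose $z\in Z_j\setminus B$ and put
\[
a_j=r-\chi(\FF_z)+I_{Z_j}(\LL).
\]
Apply \eqref{gos} and \ref{irr}(ii) to a very general line, and compare with \ref{deg}(iii). We get
\begin{equation}\label{a}
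a=\sum_ja_j\deg Z_j .
\end{equation}

Let $\Gamma$ be a smooth connected affine curve, and $\gamma\colon\Gamma\to\PP^n\setminus B$ a morphism whose image meets $U$. Then $H^i_c(\Gamma,\gamma^+\FF)$ vanishes for $i\le0$, by \ref{depth}. It vanishes for $i\ge3$, since $\cH^1\gamma^+\FF$ has finite support. Also $h^2_c\le r$. Hence
\begin{equation}\label{h1}
-\chi_c(\Gamma,\gamma^+\FF)\le h^1_c(\Gamma,\gamma^+\FF)\le-\chi_c(\Gamma,\gamma^+\FF)+r .
\end{equation}
\end{vide}

\begin{defi}
A \emph{conic centred at $x$} is a morphism $\gamma\colon\PP^1\to\PP^n$ of degree $2$ of the form $\gamma(\eps)=[\tilde x+\eps u+\eps^2v]$, where $\tilde x,u,v\in k^{n+1}$ and $[\tilde x]=x$. For a general conic $\gamma$ centred at $x$, we put
\[
\nu(x)=2a+\chi_c(\Gm,\gamma^+\FF).
\]
A conic $\gamma$ centred at $x$ is \emph{good} if it satisfies this equality, if $\gamma(\infty)\in U$, if $\gamma|_{\Gm}$ avoids $B$ and is transverse to $Z$, and if its order of contact with $Z$ at $0$ is $\mult_xZ$.
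\end{defi}

\begin{vide}\label{good}
At a point $\eps\ne0$, the $1$-jet of $\gamma$ varies freely with $(u,v)$. So a general conic centred at any given point is good.

More generally, let $V\subset\PP^n$ be irreducible. The conics centred on $V$ form an irreducible variety, on which $\chi_c(\Gm,\gamma^+\FF)$ is a constructible function. It follows that $\nu$ is constant on a dense open subset of $V$, and that a general conic centred on $V$ is good.

For $l$ prime to $p$, write $\gamma_l(w)=\gamma(w^l)$. If $\gamma$ is good, \eqref{gos} gives
\begin{equation}\label{tame}
-\chi_c(\Gm,\gamma_l^+\FF)=l\,(2a-\nu(x)).
\end{equation}
\end{vide}

\begin{lemm}\label{usc}
Let $f\colon C\to\PP^n$ be a morphism from a smooth connected curve, and $\nu_C$ the general value of $\nu\circ f$. Then $\nu\circ f\ge\nu_C$ everywhere. In particular, $\nu\ge0$.
\end{lemm}

\begin{proof}
Let $T$ be the variety of pairs formed by a point $x\in C$ and a conic centred at $f(x)$. Apply \ref{depth}(iii) to $\Gm\times T\to T$ and to the pull-back of $\FF$ by the maps $\gamma_l$. By \eqref{h1} and \eqref{tame},
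\[
l\,(2a-\nu(f(x)))\le l\,(2a-\nu_C)+r .
\]
Let $l$ tend to infinity. For the last assertion, join a given point by a line to a point of $U$, where $\nu$ vanishes by formula \eqref{nu} below.
\end{proof}

\begin{vide}\label{local}
Let us express $\nu$ in local terms. Consider the rational map
\[
\mu_x\colon\A^1\times\A^{n+1}\dashrightarrow\PP^n,\qquad(\eps,w)\mapsto[\tilde x+\eps w].
\]
It is smooth at the points of its domain where $\eps\ne0$. Put $I(x)=I_{\{\eps=0\}}(\mu_x^*\LL)$.

A conic centred at $x$ is the image under $\mu_x$ of the line $w=u+\eps v$. By \ref{irr}(ii) and \ref{inv}, a very general one has irregularity $I(x)$ at $0$. It meets $Z_j$ at $2\deg Z_j-\mult_xZ_j$ points of $\Gm$, and has irregularity $I_{Z_j}(\LL)$ at each of them. So \eqref{gos} and \eqref{a} give
\begin{equation}\label{nu}
\nu(x)=\sum_ja_j\mult_xZ_j-I(x).
\end{equation}
\end{vide}

\subsection{Bounding the jumps of $\nu$ by means of Frobenius}

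The function $\nu$ behaves like the Lelong number of a positive current of degree $a$. The following proposition is then an analogue of an inequality of Demailly \cite{De}.

\begin{prop}\label{jumps}
Let $C$ be a smooth connected projective curve and $f\colon C\to\PP^n$ a non-constant morphism. Then
\[
\sum_{x\in C}\bigl(\nu(f(x))-\nu_C\bigr)\le2a\deg f .
\]
\end{prop}

\begin{proof}
Let $\delta=\deg f$ and let $g$ be the genus of $C$. It suffices to bound the sum over a finite set $S\subset C$, of cardinality $N\ge1$. Choose coordinates so that the hyperplane $X_0=0$ avoids $f(S)$.

Fix an integer $\beta>2g$ prime to $p$. By Riemann--Roch there is a function $t$ on $C$ with polar divisor $\beta S$. It is separable, since $p\nmid\beta$. After subtracting a general constant, $t$ has $\beta N$ simple zeros, at which $\nu\circ f=\nu_C$ and $X_0\circ f\ne0$.

Let $q$ be a large power of $p$. Let $l$ be the largest integer prime to $p$ such that $2\beta l\le q$, and put $b=\beta l$. Then
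\[
2b\le q,\qquad\text{and}\qquad b/q\to1/2\ \text{ as }\ q\to\infty .
\]
Let $C'$ be the curve with function field $k(C)^{1/q}$, and $f'\colon C'\to C\to\PP^n$ the composite. The curve $C'$ has genus $g$, and we identify its points with those of $C$. The function $t'=t^{1/q}$ has the same divisor on $C'$ as $t$ has on $C$.

The divisor $\Delta=f'^*\{X_0=0\}$ has degree $q\delta$, so it is very ample for $q$ large. Its support has at most $\delta$ points. Put $E=H^0(C',\OO(\Delta))^{n+1}$, and let $\xi\in E$ be the lifting of $f'$ with first coordinate $1$. Since $\xi$ comes from $C$, we have
\begin{equation}\label{flat}
\xi\equiv\xi(x)\pmod{z^q}
\end{equation}
at each $x\in S$, where $z$ is a local parameter of $C'$.

\emph{The family.} Put $C^\circ=C'\setminus(S\cup|\Delta|)$ and
\[
Y=C^\circ\times\Gm\times k^{n+1}\times E,\qquad T=\A^1\times k^{n+1}\times E .
\]
Define $\pr\colon Y\to T$ and $\Phi\colon Y\to\A^{n+1}$ by
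\[
\pr(y,w,u,v)=(t'(y)w,\,u,\,v),\qquad\Phi(y,w,u,v)=\xi(y)+w^lu+w^{2l}v(y).
\]
Pull $\FF$ back to $\A^{n+1}\setminus\{0\}$, take its direct image to $\A^{n+1}$, and pull this back by $\Phi$. The resulting complex has full depth on $Y$, and $\pr$ is affine, so \ref{depth}(iii) applies. We compare two fibres. On both of them $\Phi$ avoids the origin, so the complex there is simply a pull-back of $\FF$.

\emph{The fibre over $(0,u,v)$, with $(u,v)$ general.} It consists of one copy of $\Gm$ for each zero $y$ of $t'$. This copy is mapped to $\PP^n$ by $\gamma_l$, for a good conic $\gamma$ centred at $f(y)$. By \eqref{h1} and \eqref{tame},
\begin{equation}\label{low}
h^1_c\ \ge\ \beta N\cdot l\,(2a-\nu_C)=bN(2a-\nu_C).
\end{equation}

\emph{The fibre over a very general $(\lambda,u,v)$.} It is the curve $\Gamma=C^\circ\setminus\{t'=0\}$, mapped to $\PP^n$ by
\[
\gamma=[\xi+\eps u+\eps^2v],\qquad\eps=(\lambda/t')^l .
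\]
The function $\eps$ has degree $bN$. Its zeros are the points of $S$, each of order $b$.

At each point where $\eps\ne0,\infty$, the $1$-jet of $\gamma$ varies freely with $v$. At each pole of $\eps$, so does its value. Hence $\gamma$ has no base point, and it is a morphism $C'\to\PP^n$ of degree $q\delta+2bN$. It sends $|\Delta|$ and the zeros of $t'$ into $U$. On $\Gamma$, it avoids $B$ and meets each $Z_j$ transversally, at very general points of $Z_j$. By \ref{irr}(i), each such point contributes at most $a_j$ to \eqref{gos}.

Let $x\in S$, and take $\xi(x)$ as the lifting of $f(x)$. Near $x$ we have $\gamma=\mu_{f(x)}(\eps,\omega)$, with
\[
\omega=u+\eps v+\frac{\xi-\xi(x)}{\eps}\equiv u\pmod{z^b},
\]
by \eqref{flat} and because $q\ge2b$. The arc $(\eps,\omega)$ is thus straight of order $b$ at the very general point $(0,u)$ of $\{\eps=0\}$. So its irregularity is at most $b\,I(f(x))$, by \ref{irr}(i). The order of contact of $\gamma$ with $Z_j$ at $x$ is $b\mult_{f(x)}Z_j$. Consequently $\Gamma$ contains exactly
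\[
(q\delta+2bN)\deg Z_j-b\sum_{x\in S}\mult_{f(x)}Z_j
\]
points above $Z_j$. Combining \eqref{gos}, \eqref{a}, \eqref{h1} and \eqref{nu}, we obtain
\begin{equation}\label{up}
h^1_c\ \le\ \kappa+a(q\delta+2bN)-b\sum_{x\in S}\nu(f(x)),
\end{equation}
where $\kappa=r(2g-1+N+\beta N+\delta)$.

\emph{Conclusion.} By \ref{depth}(iii), the right side of \eqref{low} is at most the right side of \eqref{up}. The terms $2abN$ cancel, and
\[
b\sum_{x\in S}\bigl(\nu(f(x))-\nu_C\bigr)\le aq\delta+\kappa .
\]
The number $\kappa$ does not depend on $q$. Divide by $b$ and let $q$ tend to infinity.
\end{proof}

\subsection{A B\'ezout inequality for singular points}

We now take $Y=\PP^{n-1}\times\PP^1$ in \ref{family}. Every $h\in\mathsf H$ is then a finite flat morphism $Y\to\PP^n$. Let $\varpi\colon Y\to\PP^{n-1}$ be the projection, and put $\M_h=\varpi_+h^+\M$.

\begin{lemm}\label{project}
Every dense open subset of $\mathsf H$ contains a point $h$ such that $c(\M_h)=O(c(\M))$.
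\end{lemm}

\begin{proof}
Let $\NN=\ev^*\M$. Let $i$ be the inclusion of $\mathsf H\times\PP^{n-1}\times\{\infty\}$, and $\NN_\infty=(\ev\circ i)^*\M$. Both $\ev$ and $\ev\circ i$ are smooth, so $i^+\NN=\NN_\infty[1]$ and $i^!\NN=\NN_\infty[-1]$.

We also write $\varpi$ for $\mathrm{id}_{\mathsf H}\times\varpi$. Its restriction to the complement of $i$ is affine. The two localisation triangles then show that $\varpi_+\NN$ has cohomology in degrees $-1,0,1$, that $\HH^{-1}\varpi_+\NN$ is a submodule of $\NN_\infty$, and that $\HH^1\varpi_+\NN$ is a quotient of $\NN_\infty$.

Consider these three cohomology modules, the module $\NN_\infty$, and the corresponding quotient and submodule of $\NN_\infty$. Let $\iota$ be the inclusion of a smooth divisor. For a module $\G$, the complex $\iota^+\G[-1]$ is a module unless $\G$ has a non-zero quotient supported on the divisor. As modules have finite length, this exception occurs for only finitely many level sets of a coordinate of $\mathsf H$.

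Fixing the coordinates one at a time, we find $h$ in any given dense open set such that the restrictions of our six modules to $\{h\}\times\PP^{n-1}$, shifted by $-\dim\mathsf H$, are modules. Then $\M_h$ has cohomology in degrees $-1,0,1$. Moreover $\HH^{\pm1}\M_h$ are subquotients of the module $\M_\infty=(h|_{\PP^{n-1}\times\{\infty\}})^+\M[-1]$.

We may assume that \ref{kin} holds for the restrictions of $h$ to $\Lambda\times\{\infty\}$ and to $\Lambda\times\PP^1$, for general linear subspaces $\Lambda\subset\PP^{n-1}$ of each dimension. By \ref{deg}(i), both $c(\M_\infty)$ and $\sum_i(-1)^ic(\HH^i\M_h)$ are then linear combinations of the $e_i(\M)$, with coefficients depending only on $n$. Finally $c(\HH^{\pm1}\M_h)\le c(\M_\infty)$, by \ref{deg}(ii).
\end{proof}

\begin{theo}\label{curves}
There is a constant $A_n$, depending only on $n$, such that for every $F$-complex $\E$ on $\PP^n$:
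\begin{enumerate}
\item[(i)] for every morphism $f\colon C\to\PP^n$ from a smooth connected projective curve, $f^+\E$ has at most $A_n\,c(\E)\deg f$ singular points;
\item[(ii)] for every $x\in\PP^n$, we have $\sum_i\dim H^i(\E_x)\le A_n\,c(\E)$.
\end{enumerate}
\end{theo}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We may assume that $\E=\M$ is a module, and we keep the notations of \ref{setup}.

\emph{Choice of $h$.} Let $V\subset\PP^n$ be irreducible. The triples $(h,y,\theta)\in\mathsf H\times\PP^{n-1}\times\PP^1$ with $h(y,\theta)\in V$ form an irreducible variety of dimension $\dim\mathsf H+\dim V$. By \ref{good}, the following condition holds on a dense open subset of it:
\begin{itemize}
\item[$(*)$] $\theta\ne\infty$, $h$ is \'etale at $(y,\theta)$, and the conic $\eps\mapsto h(y,\theta+\eps)$ is good.
\end{itemize}
So for general $h$, the points of $h^{-1}(V)$ where $(*)$ fails form a set of dimension less than $\dim V$.

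\emph{Proof of (ii).} Take $h$ as in \ref{project}, such that $(*)$ holds at a point $(y,\theta)$ above $x$. Let $\gamma$ be the corresponding conic. We have a triangle
\[
\mathbb R\Gamma_c(\PP^1\setminus\{0\},\gamma^+\FF)\to(\M_h)_y[-n]\to\FF_x .
\]
By \eqref{h1} and \ref{usc}, the first term has total dimension at most $2a-\nu(x)+3r\le2a+3r$. By induction, the second has total dimension $O(c(\M))$.

\emph{Proof of (i).} We may assume that $\delta=\deg f>0$. Let $\Sigma$ be the set of singular points of $f^+\FF$. Let $\Sigma'\subset\Sigma$ be the subset where $\nu(f(x))$ and $\mult_{f(x)}Z$ take their general values $\nu_C$ and $\mu_C$.

By \ref{usc} and \ref{jumps}, $\nu\circ f$ differs from $\nu_C$ at no more than $2a\delta$ points. Some Hasse derivative of order $\mu_C$ of the equation of $Z$ is non-zero on $f(C)$, and it vanishes at the points of higher multiplicity. So there are at most $a\delta$ such points on $C$. Thus
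\[
|\Sigma\setminus\Sigma'|\le3a\delta .
\]

Take $h$ as in \ref{project}, such that $(*)$ holds at all points above $f(\Sigma)$ and at all but finitely many points above $f(C)$. Let $C_1$ be the normalisation of an irreducible component of $C\times_{\PP^n}Y$. The projection $\phi\colon C_1\to C$ is finite, say of degree $d$, and it is \'etale above $\Sigma$. Write $(f_1,\theta)\colon C_1\to\PP^{n-1}\times\PP^1$ for the other projection. Then
\[
\deg f_1+2\deg\theta=d\delta .
\]

Let $T\subset C_1$ be the set of points $y$ where $(*)$ holds and where $\nu$ and $\mult Z$ take the values $\nu_C$ and $\mu_C$ at $f(\phi(y))$. It is cofinite and contains $\phi^{-1}(\Sigma')$. Define $\Psi\colon T\times\PP^1\to\PP^n$ by
\[
\Psi(y,\eps)=h(f_1(y),\theta(y)+\eps),
\]
and let $\pr\colon T\times(\PP^1\setminus\{0\})\to T$ be the projection. Base change gives a triangle on $T$:
\begin{equation}\label{tri}
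\pr_!\Psi^+\FF\to f_1^+\M_h[-n]\to\phi^+f^+\FF .
\end{equation}

We claim that its first term is smooth. Let $Z'$ be the inverse image of $Z$ in $T\times(\PP^1\setminus\{0\})$. All the conics $\Psi(y,\cdot)$ are good. So $Z'$ is \'etale over $T$, with $2\deg Z-\mu_C$ points in every fibre, and it is therefore finite over $T$. It maps into $Z\setminus B$. Hence $\Psi^+\FF$ is smooth on $Z'$, and so is its direct image on $T$.

The complement of $Z'$ is smooth and affine over $T$, with connected fibres and the section $\infty$. On it, $\Psi^+\FF$ is an isocrystal. Its Euler characteristic on the fibres is constant, because $\nu$ is constant and the contribution of $Z'$ is constant. By \ref{DL}, its direct image with compact support is smooth. This proves the claim.

By \ref{tf}, the complex $\phi^+f^+\FF$ is singular at the $d\,|\Sigma'|$ points of $\phi^{-1}(\Sigma')$. By \eqref{tri}, so is $f_1^+\M_h$. The induction hypothesis gives $d\,|\Sigma'|\le A_{n-1}\,c(\M_h)\,d\delta$. Hence
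\[
|\Sigma|\le3a\delta+A_{n-1}\,c(\M_h)\,\delta=O(c(\M)\,\delta).\qedhere
\]
\end{proof}

\section{D\'evissages of bounded degree}

From now on $k$ is any perfect field and $n\ge1$. We fix an uncountable algebraically closed extension $k'$ of $k$. Extension of scalars to $\V\otimes_{W(k)}W(k')$ commutes with duality and with extraordinary pull-backs \cite{Ca16}, and with the construction \ref{cc}. So it preserves degrees. It also preserves the singular locus of a complex on a smooth variety, since this locus is read off locally from the characteristic varieties, as in \ref{deg}(iv).

A \emph{form} is a homogeneous polynomial over $k$. We write $V(\cdot)$ for a zero locus in $\PP^n$, and $H_S$ for the Hilbert function of a closed subscheme $S$.

\subsection{Hilbert functions and auxiliary forms}

\begin{vide}\label{bez}
If $S$ is reduced of pure dimension $m$, Chardin's bound \cite{Ch} states that
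\begin{equation}\label{chardin}
H_S(t)\le\deg S\cdot\binom{t+m}{m}.
\end{equation}
The lower bound that follows is essentially due to Chardin and Philippon \cite{CP}. We include a proof, because we need it for non-reduced schemes. Walsh \cite{Wa} uses the same pair of bounds to construct polynomials of small degree.

Given polynomials $f_1,\dots,f_j$ in $y=(y_1,\dots,y_j)$, write $f_i(y)-f_i(y')=\sum_\alpha b_{i\alpha}(y,y')(y_\alpha-y'_\alpha)$. The \emph{Bezoutian} $\mathsf B(y,y')=\det(b_{i\alpha})$ has degree at most $\sum(\deg f_i-1)$. Its value $\mathsf B(y,y)$ is the Jacobian. By Cramer's rule, each $(y_\alpha-y'_\alpha)\mathsf B$ lies in the ideal generated by the $f_i(y)-f_i(y')$.
\end{vide}

\begin{lemm}\label{hilb}
Let $V$ be a subscheme defined by forms of degree at most $d$. Let $S\subset V$ be a closed subscheme of pure dimension $m$, whose irreducible components are irreducible components of $V$. For $t\ge nd$,
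\[
H_S(t)\ge\deg S\cdot\binom{t-nd+m}{m}.
\]
\end{lemm}

\begin{proof}
We may work over $k'$. Put $j=n-m$, and take $j$ general forms $f_i$ of degree $d$ in the ideal of $V$. The components of $S$ are components of $V(f_1,\dots,f_j)$. Choose coordinates $x_0,\dots,x_m,y_1,\dots,y_j$ such that the cone over $S$ is finite over the $x$-space. Let $\kappa$ be an algebraic closure of $k'(x)$.

The geometric generic fibre of this cone has length $\deg S$. Its ring is a quotient of the product $R$ of the local rings of $\kappa[y]/(f_i)$ at some isolated zeros $w$.

By \ref{bez}, the map $\mathrm{Hom}_\kappa(R,\kappa)\to R$, $\lambda\mapsto(1\otimes\lambda)\mathsf B$, is $R$-linear. It sends the evaluation at $w$ to $\mathsf B(y,w)$, which generates the socle of $R_w$ \cite[2.3.16]{BH}. Every non-zero submodule of $\mathrm{Hom}_\kappa(R,\kappa)$ contains one of these evaluations. So the map is injective, hence bijective. Thus $R$ is spanned by monomials in $y$ of degree at most $nd$.

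Consequently, $\deg S$ such monomials are linearly independent over $k'[x]$ in the homogeneous coordinate ring of $S$. Multiply them by the monomials in $x$ of complementary degree.
\end{proof}

\begin{lemm}\label{reduced}
In the situation of \ref{hilb}, suppose that $S$ is reduced and non-empty. Put $t=3n^2d$ and $j=n-m$. There are forms $P_1,\dots,P_j$ of degree $t$, vanishing on $S$, whose Jacobian matrix has rank $j$ at the generic point of some component of $S$.
\end{lemm}

\begin{proof}
Let $J$ be the ideal generated by the forms of degree $t$ vanishing on $S$. The components of $S$ are components of $V(J)\subset V$. Let $S'\supset S$ be the subscheme defined by the corresponding primary components of $J$. Then $H_{S'}(t)=H_S(t)$. By \ref{hilb} and \eqref{chardin},
\[
\frac{\deg S}{\deg S'}\ge\Bigl(1-\frac{nd}{t}\Bigr)^m>\frac12 .
\]
So some component has multiplicity $1$ in $S'$. At its generic point, $J$ generates the maximal ideal. We choose forms $P_i$ which give a regular system of parameters there. Their differentials are independent, because $k$ is perfect.
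\end{proof}

\begin{lemm}\label{link}
Let $P_1,\dots,P_j$ be forms of degree $t$. Let $W$ be an irreducible component of $V(P_1,\dots,P_j)$ on which their Jacobian matrix has generic rank $j$. There is a form of degree at most $nt$ which vanishes on $V(P_1,\dots,P_j)\setminus W$ and not on $W$.
\end{lemm}

\begin{proof}
This is a linear problem, so we may work over $k'$ and replace $W$ by one of its geometric components. Choose general coordinates $(x,y)$ as in \ref{hilb}. The cone over $W$ is finite over the $x$-space, and $\det(\partial P/\partial y)$ does not vanish on it.

Let $\mathsf B(x,y,y')$ be the Bezoutian with respect to $y$. Take its trace in the variable $y'$, from the cone to the $x$-space. This is a form $G(x,y)$ of degree $j(t-1)$. Its value is the sum, with multiplicities, of the $\mathsf B(x,y,y')$ over the points $(x,y')$ of the cone.

If $P(x,y)=0$, the terms with $y'\ne y$ vanish. So $G$ vanishes on $V(P_1,\dots,P_j)\setminus W$, and it equals $\det(\partial P/\partial y)$ at a general point of $W$.
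\end{proof}

The next lemma is the place where \ref{curves} enters. It treats the components of all codimensions of the singular locus at once.

\begin{lemm}\label{interp}
Let $\FF$ be an $F$-complex on $\PP^n$. Let $W$ be an irreducible component of a closed set defined by forms of degree at most $t$, where $t\ge1$. Let $B$ be the set of singular points of the restriction of $\FF$ to the smooth locus of $W$. There is a form of positive degree $O(t+c(\FF))$ which vanishes on $B$ and not on $W$.
\end{lemm}

\begin{proof}
We may assume that $m=\dim W\ge1$. Put $A=\lceil A_nc(\FF)\rceil$ and $D=2nt+2^nn!\,A$. Suppose that every form of degree $D$ vanishing on $B$ vanishes on $W$. This remains true over $k'$, where we now work.

Let $B^\circ\subset B$ be the dense open subset given by \ref{detect}. We can find a set $S\subset B^\circ$ of $H_W(D)$ points which impose independent conditions on the forms of degree $D$. For $x\in S$, let $Q_x$ be a form of degree $D$ vanishing on $S\setminus\{x\}$ and not at $x$.

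The forms of degree $D+1$ vanishing on $S$ have no other common zero. Indeed, let $y\notin S$. The $Q_x$ and the forms of degree $D$ vanishing on $S$ span all forms of degree $D$, so one of them is non-zero at $y$. Multiply it by a linear form which is non-zero at $y$ and which, in the case of $Q_x$, vanishes at $x$.

Cut $W$ by $m-1$ general forms of degree $D+1$ vanishing on $S$. We get a curve $\Gamma\supset S$ of degree at most $(D+1)^{m-1}\deg W$. No component of $\Gamma$ lies in $\overline B$ or in the singular locus of $W$. By \ref{detect}, the pull-back of $\FF$ to the normalisation of $\Gamma$ is singular above every point of $S$. Now \ref{hilb} and \ref{curves}(i) give
\[
\frac{(D+1)^m}{2^mm!}\deg W\le H_W(D)=|S|\le A\,(D+1)^{m-1}\deg W .
\]
This contradicts the choice of $D$.
\end{proof}

\subsection{The d\'evissage theorem}

\begin{defi}
Fix an $F$-complex $\FF$ on $\PP^n$. A locally closed subvariety $u\colon Y\to\PP^n$ is \emph{adapted} if $Y$ and $u^+\FF$ are smooth.

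Let $X$ be locally closed. A sequence of forms $g_1,\dots,g_r$ \emph{exhausts} $X$ if $X\cap V(g_1,\dots,g_r)=\emptyset$. Its \emph{pieces} are the varieties $(X\cap V(g_1,\dots,g_{i-1}))\setminus V(g_i)$.
\end{defi}

\begin{prop}\label{chain}
Let $d\ge\max(1,c(\FF))$. Let $X=V\setminus V(g_0)$, where $g_0$ and the equations of the closed set $V$ have degree at most $d$. Then $X$ is exhausted by a sequence of forms of positive degree $O(d)$ whose pieces are adapted.
\end{prop}

\begin{proof}
We use induction on $m=\dim X$. The implied constant grows at each of the at most $n+1$ stages. The empty case is trivial.

\emph{Step 1: a sequence whose pieces are adapted or of dimension less than $m$.} Suppose that $g_1,\dots,g_i$ have been chosen. Let $S$ be the union of the closures of those $m$-dimensional components of $X$ which lie in $V(g_1,\dots,g_i)$. If $S$ is empty, we end the sequence with the coordinates $X_0,\dots,X_n$; the new pieces have dimension less than $m$.

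Otherwise, the components of $S$ are components of $V$. So \ref{reduced} gives forms $P_1,\dots,P_j$ of degree $t=3n^2d$ and a component $W$ of $S$. We append $P_1,\dots,P_j$ to the sequence. They vanish on $S$, so the new pieces have dimension less than $m$.

Next we append the product $g$ of three forms, none of which vanishes on $W$: a maximal minor of the Jacobian matrix of the $P_i$, the form given by \ref{link}, and the form given by \ref{interp}. By the second factor, the new piece is $W\setminus V(g_0g)$. It is smooth by the first factor, and adapted by the third.

The component $W$ is not contained in $V(g)$, so $S$ decreases and the process stops. All the forms have degree $O(d)$, however many steps are needed. Indeed, \ref{reduced} is applied each time with the original set $V$, and not with the forms added along the way.

\emph{Step 2: refinement.} Suppose that the $i$-th piece has dimension less than $m$. It equals $V'\setminus V(g_0g_i)$, where $V'=V\cap V(g_1,\dots,g_{i-1})$, and all these forms have degree $O(d)$. By induction, it is exhausted by forms $g'_1,\dots,g'_e$ of degree $O(d)$, with adapted pieces.

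Insert $g_ig'_1,\dots,g_ig'_e$ just before $g_i$. This replaces the $i$-th piece by those adapted pieces and one empty piece. The other pieces do not change.
\end{proof}

\begin{theo}\label{main}
There is a constant $C_n$, depending only on $n$, with the following property. Let $\E$ be an overholonomic $F$-complex on $\widehat\PP^n_\V$. Let $d\ge\max(1,c(\E))$. Let $X\subset\PP^n_k$ be a closed subset defined by forms of degree at most $d$, and $T$ a hypersurface of degree at most $d$, possibly empty.

Then there are hypersurfaces $T_1,\dots,T_r$ containing $T$, with $X\cap T_1\cap\dots\cap T_r=X\cap T$, such that the varieties
\[
Y_i=(X\cap T_1\cap\dots\cap T_{i-1})\setminus T_i
\]
are non-empty, smooth and affine, and such that the cohomology modules of
\[
\E_i=\mathbb R\underline\Gamma^\dag_{X\cap T_1\cap\dots\cap T_{i-1}}({}^\dag T_i)(\E)
\]
come from overconvergent $F$-isocrystals on $Y_i$. Moreover:
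\begin{enumerate}
\item $\deg T_i\le C_nd$ for all $i$;
\item the closures of the $j$-dimensional components of all the $Y_i$ have total degree at most $C_nd^{n-j}$;
\item on each component of $Y_i$, these isocrystals have total rank at most $C_nc(\E)$.
\end{enumerate}
\end{theo}

\begin{proof}
Put $\FF=\DD\E$. By \ref{deg}(ii), $c(\FF)=c(\E)$. Let $g_0$ be an equation of $T$, with $g_0=1$ if $T$ is empty. Apply \ref{chain} to $X\setminus T$, delete the forms whose piece is empty, and put $T_i=V(g_0g_i)$.

Let $u_i\colon Y_i\to\PP^n$ be the inclusion. The complex $\E_i$ represents the object $u_i^!\E=\DD u_i^+\FF$ of $D(Y_i)$, which is smooth. So its cohomology modules come from overconvergent isocrystals, and they inherit the Frobenius structure of $\E$. Assertion 1 holds by construction. Assertion 3 follows from \ref{curves}(ii), applied to $\FF$ over $k'$.

It remains to prove 2. Let $D=O(d)$ bound $d$ and the degrees of the forms $g_0g_i$, and put $t=(n+2)D$. Let $X_i$ be the reduced scheme $X\cap T_1\cap\dots\cap T_i$. Let $S_i$ be the union of the $j$-dimensional components of $\overline{Y_i}$; they are components of $X_{i-1}$.

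Every multiple $Qg_0g_i$ vanishes on $X_i$. It vanishes on $X_{i-1}$ only if $Q$ vanishes on $Y_i$. Therefore, by \ref{hilb},
\[
H_{X_{i-1}}(t)-H_{X_i}(t)\ge H_{S_i}(t-\deg g_0g_i)\ge\deg S_i\cdot\frac{D^j}{j!}.
\]
Summing over $i$, we get $\sum_i\deg S_i\le j!\,D^{-j}\binom{t+n}{n}=O(d^{n-j})$.
\end{proof}

\begin{rema}
If $\E\ne0$, then $c(\E)\ge1$ by \ref{curves}(ii). The theorem of the introduction is the case $X=\PP^n$, $T=\emptyset$, $d=c(\E)$. For a smooth closed formal subscheme of $\widehat\PP^n_\V$, one applies the theorem to the direct image.

The definition \cite[3.1.1]{Ca06a} also asks that the strata have ideal models. This served to define $\mathrm{sp}_+$, which has since been constructed on all smooth strata \cite{Ca07}. As in that definition, no frontier condition is imposed on the strata.
\end{rema}

\begin{prop}
The three bounds of the theorem of the introduction are optimal up to the constant $C_n$.
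\end{prop}

\begin{proof}
Take $k$ infinite, and $d\ge n$ hyperplanes in general position. Let $\E$ be the direct sum of the constant modules supported on them. Each has a projectivised characteristic cycle of the form $\PP^{n-1}\times\{\mathrm{point}\}$, so $c(\E)=d$.

The total dimension of $i_x^!\E$ is the number of hyperplanes through $x$. In any d\'evissage, this number is constant on each component of each stratum. So the complement of the open stratum contains the $d$ hyperplanes, and has degree at least $d$. Likewise, each intersection of $n-j$ hyperplanes is the closure of a component of a stratum. There are $\binom d{n-j}$ such intersections, of dimension $j$.

For the ranks, take the sum of $d$ copies of the constant module on $\PP^n$, which has degree $d$.
\end{proof}

\subsection{Application to Weil II}

Suppose that $k=\mathbb F_q$ with $q=p^s$, and that the lifting of $F$ to $\V$ is the identity. Fix an embedding $\iota\colon\overline K\to\mathbb C$. Let $\M$ be a holonomic $F$-module on $\PP^n$. For $x\in\PP^n(k)$, put
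\[
t_\M(x)=\sum_i(-1)^i\,\iota\,\mathrm{Tr}\bigl(F\mid H^i(\M_x)\bigr).
\]
We assume that the eigenvalues of Frobenius on $H^i(\M_x)$ have $\iota$-absolute value at most $q^{(w+i)/2}$, for all $i$ and $x$. This holds if $\M$ is $\iota$-mixed of weight at most $w$. By the $p$-adic Weil II theorem of Abe and Caro \cite{AC}, that condition is preserved by direct images with compact support.

\begin{coro}
There is a constant $C'_n$, depending only on $n$, such that for $0\le j<n$ the inequality
\[
|t_\M(x)|\le C'_n\,c(\M)\,q^{(w-j-1)/2}
\]
holds for all $x\in\PP^n(k)$, with at most $C'_n\,c(\M)^{n-j}q^j$ exceptions.
\end{coro}

\begin{proof}
Put $c=c(\M)$, which we may assume positive. If $q\le c$, then $|\PP^n(k)|\le2c^{n-j}q^j$ and there is nothing to prove.

Otherwise, apply \ref{main} to $\DD\M$, with $X=\PP^n$, $T=\emptyset$ and $d=c$. The pull-back of $\M$ to each stratum is smooth. By right exactness, its fibres on a component of dimension $e$ lie in degrees at most $-e$. With assertion 3, this gives the inequality on the components of dimension greater than $j$.

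A variety of dimension $e$ and degree $\delta$ has at most $2\delta q^e$ rational points. By assertion 2, the remaining components therefore contain $O\bigl(\sum_{e\le j}c^{n-e}q^e\bigr)=O(c^{n-j}q^j)$ rational points.
\end{proof}

\begin{thebibliography}{SFFK23}

\bibitem[Ab18]{Ab} T. Abe, \emph{Langlands correspondence for isocrystals and the existence of crystalline companions for curves}, J. Amer. Math. Soc. 31 (2018).

\bibitem[AC18]{AC} T. Abe and D. Caro, \emph{Theory of weights in $p$-adic cohomology}, Amer. J. Math. 140 (2018).

\bibitem[AM15]{AM} T. Abe and A. Marmora, \emph{Product formula for $p$-adic epsilon factors}, J. Inst. Math. Jussieu 14 (2015).

\bibitem[Be90]{Be90} P. Berthelot, \emph{Cohomologie rigide et th\'eorie des $\D$-modules}, in $p$-adic analysis (Trento, 1989), Lecture Notes in Math. 1454.

\bibitem[Be96]{Be96} P. Berthelot, \emph{$\D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).

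\bibitem[Be00]{Be00} P. Berthelot, \emph{$\D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. France 81 (2000).

\bibitem[Be02]{Be02} P. Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\D$-modules}, Ast\'erisque 279 (2002).

\bibitem[BKW25]{BKW} D. Bonolis, E. Kowalski and K. Woo, \emph{Stratification theorems for exponential sums in families}, arXiv:2506.18299.

\bibitem[BH98]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[Ca06a]{Ca06a} D. Caro, \emph{D\'evissages des $F$-complexes de $\D$-modules arithm\'etiques en $F$-isocristaux surconvergents}, Invent. Math. 166 (2006). We follow the numbering of the preprint arXiv:math/0503642.

\bibitem[Ca06b]{Ca06b} D. Caro, \emph{Fonctions $L$ associ\'ees aux $\D$-modules arithm\'etiques. Cas des courbes}, Compos. Math. 142 (2006).

\bibitem[Ca07]{Ca07} D. Caro, \emph{$F$-isocristaux surconvergents et surcoh\'erence diff\'erentielle}, Invent. Math. 170 (2007).

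\bibitem[Ca11a]{Ca11a} D. Caro, \emph{Pleine fid\'elit\'e sans structure de Frobenius et isocristaux partiellement surconvergents}, Math. Ann. 349 (2011).

\bibitem[Ca11b]{Ca11b} D. Caro, \emph{Stabilit\'e de l'holonomie sur les vari\'et\'es quasi-projectives}, Compos. Math. 147 (2011).

\bibitem[Ca16]{Ca16} D. Caro, \emph{La surcoh\'erence entra\^ine l'holonomie}, Bull. Soc. Math. France 144 (2016).

\bibitem[CT12]{CT} D. Caro and N. Tsuzuki, \emph{Overholonomicity of overconvergent $F$-isocrystals over smooth varieties}, Ann. of Math. 176 (2012).

\bibitem[Ch89]{Ch} M. Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989).

\bibitem[CP99]{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem[CM01]{CM} G. Christol and Z. Mebkhout, \emph{Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques IV}, Invent. Math. 143 (2001).

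\bibitem[De92]{De} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).

\bibitem[Hu19]{Hu} H. Hu, \emph{Logarithmic ramifications of \'etale sheaves by restricting to curves}, Int. Math. Res. Not. (2019).

\bibitem[HT26]{HT} H. Hu and J.-B. Teyssier, \emph{Bounding ramification with coherent sheaves}, Tunis. J. Math. 8 (2026).

\bibitem[Ke07]{Ke07} K. S. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I: Unipotence and logarithmic extensions}, Compos. Math. 143 (2007).

\bibitem[Ke10]{Ke10} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Univ. Press, 2010.

\bibitem[Ke22]{Ke22} K. S. Kedlaya, \emph{Notes on isocrystals}, J. Number Theory 237 (2022).

\bibitem[KX10]{KX} K. S. Kedlaya and L. Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[La81]{La81} G. Laumon, \emph{Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981).

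\bibitem[La83]{La83} G. Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\D$-modules filtr\'es}, Lecture Notes in Math. 1016 (1983).

\bibitem[SFFK23]{SFFK} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).

\bibitem[Sh11]{Sh} A. Shiho, \emph{Cut-by-curves criterion for the log extendability of overconvergent isocrystals}, Math. Z. 269 (2011).

\bibitem[Wa20]{Wa} M. N. Walsh, \emph{The polynomial method over varieties}, Invent. Math. 222 (2020).

\end{thebibliography}
\end{document}
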